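\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Fil}{\mathfrak{F}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Cont}{\mathbf{Cont}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
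\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon

\title[Spaces over which essential implies locally connected]{A characterization of the spaces over which essential implies locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topos is EILC if all essential geometric morphisms into it are locally connected. Hemelaer proved that $\Sh(X)$ is EILC for every Jacobson space $X$. We give a necessary and sufficient condition, valid for all topological spaces: every union-preserving operator $\sigma$ on open sets with $\sigma(W) \subseteq W$ must be intersection with a fixed open set. The criterion extends to a class of Grothendieck toposes that contains the Boolean ones, but we show that it does not extend to all locales. We also prove that the petit \'etale topos of a scheme is EILC if and only if the scheme is Jacobson, and that the classifying topos of a closed subgroup of $\Sym(\NN)$ is EILC if and only if the group has a complete left-invariant metric. Finally, we construct a precohesive geometric morphism that is not locally connected, answering a question of Lawvere and Menni.
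\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f : \Fcal \to \Ecal$ be a geometric morphism. One calls $f$ \textbf{essential} when $f^*$ admits a left adjoint $f_!$, and \textbf{locally connected} when in addition the Frobenius map
\begin{equation} \label{eq:frobenius}
f_!(X \times_{f^*B} f^*A) \longrightarrow f_!(X) \times_B A
\end{equation}
is invertible for every $A \to B$ and every $X \to f^*B$ \cite{barr-pare}. Over the topos of sets the two notions agree. In 2017, Menni asked on the category theory mailing list over which other toposes $\Ecal$ they agree.

Hemelaer \cite{hemelaer} calls such toposes \textbf{EILC}. His main theorem is that $\Sh(X)$ is EILC whenever the space $X$ is \textbf{Jacobson}, that is, whenever every nonempty locally closed subset contains a closed point of $X$. He obtains the same conclusion for Boolean \'etendues and for classifying toposes of compact groups. His one converse is for presheaf toposes, where the EILC property singles out the groupoids. To our knowledge, these are the strongest results so far.

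Our main goal is to solve Menni's problem for all topological spaces. We prove in Theorem \ref{thm:spaces} that $\Sh(X)$ is EILC \emph{if and only if} the following holds:
\begin{equation} \label{eq:star} \tag{$*$}
\parbox{0.82\textwidth}{every map $\sigma : \Ocal(X) \to \Ocal(X)$ that preserves arbitrary unions and satisfies $\sigma(W) \subseteq W$ for all $W$ is given by $\sigma(W) = \sigma(X) \cap W$.}
\end{equation}
No separation, sobriety or countability assumption is made. For spaces with enough locally closed points, such as spectra of rings, \eqref{eq:star} is equivalent to being Jacobson. In general it is strictly weaker, and it holds for some spaces without any closed point.

We deduce this from a theorem about toposes. Condition \eqref{eq:star} has an analogue for any Grothendieck topos, which we call rigidity. By a gluing construction, every EILC Grothendieck topos is rigid (Theorem \ref{thm:necessary}). The converse holds if the slices of the topos have enough closed De Morgan subtoposes (Theorem \ref{thm:tame}). For a space, these are supplied by the closures of points. The hypothesis also holds for all Boolean Grothendieck toposes. It cannot be omitted, since we construct a rigid localic topos that is not EILC (Theorem \ref{thm:counterexample}). So for arbitrary Grothendieck toposes we obtain a necessary condition and a sufficient condition, but not a characterization. The sufficient condition covers all subfit locales.

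Section \ref{sec:etale} contains two further classifications. The petit \'etale topos of a scheme is EILC exactly when the scheme is Jacobson, which answers a question from \cite{hemelaer}. The classifying topos of a closed subgroup $G \subseteq \Sym(\NN)$ is EILC exactly when $G$ has a compatible complete left-invariant metric. In particular, a Boolean topos need not be EILC.

The motivation for \cite{hemelaer} was the question of Lawvere and Menni \cite{lawvere-menni} whether every precohesive geometric morphism is locally connected. Here \textbf{precohesive} means local, hyperconnected and essential, with $f_!$ preserving finite products. The answer is positive over a Boolean base \cite{menni}. There are counterexamples if one drops preservation of products \cite{hemelaer-rogers} or hyperconnectedness \cite{garner-streicher}. In the last section we show that the answer is positive over every localic Grothendieck topos, and negative in general (Theorem \ref{thm:precohesive}).

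\section{Background on gluing and De Morgan toposes}

The domain of an essential geometric morphism may be any elementary topos. All other toposes are Grothendieck toposes. A family of geometric morphisms is \textbf{jointly surjective} if the inverse image functors jointly reflect isomorphisms. It is enough that they do so for monomorphisms. A \textbf{cover} of an object is a jointly epimorphic family. We recall three standard notions from \cite{johnstone-elephant}.

Let $i : \Qcal \to \Pcal$ be a \textbf{closed inclusion}, complementary to a subterminal object $U$. Then $i$ and $\Pcal/U \to \Pcal$ are jointly surjective, and $i^*$ identifies the subobjects of $Y$ containing $U \times Y$ with the subobjects of $i^*Y$.

For a left exact functor $\Phi : \Ucal \to \Kcal$ between toposes, the \textbf{Artin gluing} $\mathrm{Gl}(\Phi)$ is the category of triples $(Y,X,\xi)$ with $Y$ in $\Ucal$, $X$ in $\Kcal$ and $\xi : X \to \Phi Y$. It is a topos, with finite limits and colimits computed componentwise \cite[A2.1.12]{johnstone-elephant}.

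A topos $\Pcal$ is \textbf{De Morgan} if $\neg(\alpha \wedge \beta)$ implies $\neg\alpha \vee \neg\beta$ in its internal logic \cite[D4.6]{johnstone-elephant}. Writing $y \neq y'$ for $\neg(y = y')$, we then have
\begin{equation} \label{eq:apart}
y \neq y'' \quad\Longrightarrow\quad y \neq y' \ \vee\ y' \neq y''.
\end{equation}
Boolean toposes are De Morgan, and so are slices of De Morgan toposes. If a space $Z$ is the closure of a point $x$, then any two nonempty open sets meet. So $\Sh(Z)$ is De Morgan, and its subtopos of $\neg\neg$-sheaves is the point $x$.

We call a morphism in $\Pcal$ \textbf{almost invertible} if it is an epimorphism and the diagonal is $\neg\neg$-dense in its kernel pair. A morphism in a slice of $\Pcal$ is almost invertible if and only if it is so in $\Pcal$. Such morphisms become invertible in $\Pcal_{\neg\neg}$.

\begin{lemma} \label{lmm:slices}
If $\Ecal$ is EILC, then so is every slice $\Ecal/B$.
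\end{lemma}
\begin{proof}
Let $g : \Fcal \to \Ecal/B$ be essential and let $\pi : \Ecal/B \to \Ecal$ be the projection. Then $\pi g$ is essential, hence locally connected. For $A \to C$ in $\Ecal/B$ we have $A \cong C \times_{\pi^*\pi_!C} \pi^*\pi_!A$. Since $\pi_!$ preserves pullbacks, it therefore sends each Frobenius map of $g$ to a Frobenius map of $\pi g$. Finally, $\pi_!$ reflects isomorphisms.
\end{proof}

\section{Minimal geometric morphisms and rigid toposes}

Let $p : \Pcal \to \Ecal$ be a geometric morphism. An object $B$ of $\Ecal$ and a morphism $Z \to p^*B$ determine a geometric morphism
\begin{equation*}
p_Z : \Pcal/Z \to \Ecal/B, \qquad p_Z^*(A) = Z \times_{p^*B} p^*A.
\end{equation*}
We refer to these as the \textbf{restrictions} of $p$.

\begin{definition}
A subfunctor $S \subseteq p^*$ is \textbf{continuous} if it sends covers to covers. It is \textbf{trivial} if $S(A) = S(1) \times p^*A$ for all $A$. We say that $p$ is \textbf{minimal} if, for each restriction $p_Z$, all continuous subfunctors of $p_Z^*$ are trivial. A topos is \textbf{rigid} if its identity morphism is minimal.
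\end{definition}

For example, if $q : \Pcal \to \Ecal$ is a second geometric morphism, then the image of any natural transformation $q^* \to p^*$ is a continuous subfunctor. So minimality is a way to say that $p$ has no proper specializations.

\begin{proposition}[Stability] \label{prop:stability}
Let $p : \Pcal \to \Ecal$ be minimal. Then all restrictions of $p$ are minimal, and so is $pi$ for every closed inclusion $i : \Qcal \to \Pcal$. In particular, if $\Ecal$ is rigid, then every composite $\Qcal \to \Ecal/Z \to \Ecal$ of a closed inclusion and an \'etale geometric morphism is minimal.
\end{proposition}
\begin{proof}
A restriction of a restriction of $p$ is a restriction of $p$, which gives the first claim. For the second, take $Z \to i^*p^*B$ and put $Z' = i_*Z \times_{i_*i^*p^*B} p^*B$. Then $i^*Z' \cong Z$ over $i^*p^*B$. So $(pi)_Z \simeq qk$, where $q = p_{Z'}$ and $k : \Qcal/Z \to \Pcal/Z'$ is a closed inclusion, say with complement $U$.

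Let $S \subseteq k^*q^*$ be continuous. Let $S'(A)$ be the subobject of $q^*A$ that contains $U \times q^*A$ and satisfies $k^*S'(A) = S(A)$. Then $S'$ is a continuous subfunctor of $q^*$, as one checks separately over $U$ and after applying $k^*$. Hence $S'$ is trivial, and so is $S = k^*S'$.
\end{proof}

\begin{theorem} \label{thm:necessary}
Every EILC Grothendieck topos is rigid.
\end{theorem}
\begin{proof}
Let $\Ecal$ be EILC. By Lemma \ref{lmm:slices}, we need only consider restrictions with $B = 1$. So let $Z$ be an object of $\Ecal$ and let $S(A) \subseteq Z \times A$ be a continuous subfunctor. Define
\begin{equation*}
\Fil(A) = \{ W \subseteq Z \times A ~:~ S(A) \subseteq W \} \subseteq \Hom(A,\Omega^Z).
\end{equation*}
This is a subpresheaf because $S$ is a functor. It is a subsheaf for the canonical topology because $S$ is continuous. So it is represented by a subobject $\Fil \subseteq \Omega^Z$, which is an internal filter on $Z$, not necessarily proper.

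For $Y$ in $\Ecal/Z$, let $\Phi Y$ be the object of germs of sections of $Y$ along $\Fil$. In the internal language, its elements are the partial sections of $Y \to Z$ with domain in $\Fil$, where two of them are identified if the subset on which they agree is in $\Fil$. Because $\Fil$ is a filter, $\Phi : \Ecal/Z \to \Ecal$ is left exact. Consider
\begin{equation*}
f^* : \Ecal \to \mathrm{Gl}(\Phi), \qquad f^*A = (Z \times A,\, A,\, c_A),
\end{equation*}
where $c_A(a)$ is the germ of $z \mapsto (z,a)$. This functor preserves finite limits and all colimits, so it defines a geometric morphism $f$.

We claim that $f$ is essential. Take an object $(Y,X,\xi)$. There is an epimorphism $e : X' \to X$ such that $\xi e$ is represented by a morphism $s : W \to Y$ over $Z$, with $W \in \Fil(X')$. After restricting $s$, we may assume that $W = S(X')$. A morphism $(Y,X,\xi) \to f^*A$ is a pair of morphisms $\beta : Y \to A$ and $\alpha : X \to A$ compatible with $\xi$ and $c_A$. Compatibility can be tested after composing with $e$. It then says that the equalizer of
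\begin{equation*}
\beta s,\ \alpha e\, \mathrm{pr}_2 ~:~ S(X') \longrightarrow A
\end{equation*}
lies in $\Fil(X')$. Since $S(X')$ is the least element of $\Fil(X')$, this means that the two morphisms are equal. So $f_!(Y,X,\xi)$ exists: it is the pushout $Y \sqcup_{S(X')} X$.

By assumption, $f$ is now locally connected. For the object $f^*A$ we can take $X' = A$ and $s$ the inclusion. The Frobenius map $f_!f^*A \to f_!(1) \times A$ then becomes the canonical map
\begin{equation*}
(Z \times A) \sqcup_{S(A)} A \longrightarrow (Z \times A) \sqcup_{S(1) \times A} A,
\end{equation*}
and it is invertible. In a topos, a pushout square along a monomorphism is also a pullback square. It follows that $S(A) = S(1) \times A$.
\end{proof}

For the converse, we study colimit-preserving functors lying over $p^*$.

\begin{lemma} \label{lmm:key}
Let $p : \Pcal \to \Ecal$ be minimal, let $\mu : \Ecal \to \Pcal$ preserve colimits, and let $\epsilon : \mu \to p^*$ be a natural transformation. For $h : A \to B$, write
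\begin{equation*}
\theta_h = (\mu h, \epsilon_A) ~:~ \mu A \longrightarrow \mu B \times_{p^*B} p^*A.
\end{equation*}
\begin{enumerate}
\item Each $\theta_h$ is an epimorphism.
\item If $\Pcal$ is De Morgan, then $\mu A \to \mu 1 \times p^*A$ is almost invertible for all $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $B$ and take $Z = \mu B$, with the morphism $\epsilon_B : Z \to p^*B$. The images of the maps $\theta_h$ form a continuous subfunctor of $p_Z^*$. Its value at the terminal object is $Z$, so by minimality it is all of $p_Z^*$.

(2) Fix $A$, and now take $Z = p^*A$. For $C$ in $\Ecal$, let
\begin{equation*}
t_C : \mu(A \times C) \longrightarrow Z \times \mu C
\end{equation*}
be the epimorphism $\theta_h$ associated to the projection $h : A \times C \to C$. It is a morphism over $Z \times p^*C$. Put
\begin{equation*}
R(C) = \{ (y,y') ~:~ t_C(y) = t_C(y') \text{ and } y \neq y' \},
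\end{equation*}
and let $N(C)$ be the image of $R(C)$ in $Z \times p^*C$. We must show that $N(1) = 0$.

\emph{Step 1: if $(C_j \to C)_j$ is a cover, then $N(C)$ is contained in the union of the images of the $N(C_j)$.} Put $C' = \bigsqcup_j C_j$ and $C'' = C' \times_C C'$. Both rows of
\begin{equation*}
\begin{tikzcd}
\mu(A \times C'') \ar[r,shift left] \ar[r,shift right] \ar[d,"{t_{C''}}"'] & \mu(A \times C') \ar[r] \ar[d,"{t_{C'}}"] & \mu(A \times C) \ar[d,"{t_C}"] \\
Z \times \mu C'' \ar[r,shift left] \ar[r,shift right] & Z \times \mu C' \ar[r] & Z \times \mu C
\end{tikzcd}
\end{equation*}
are coequalizers, and the vertical maps are epimorphisms. Hence the right square is a pushout. So the kernel pair of $t_C$ is the equivalence relation generated by the image of the kernel pair of $t_{C'}$.

We argue internally. Given $(y,y') \in R(C)$, there is a finite chain $y = y_0, \dots, y_n = y'$ in which each $(y_k,y_{k+1})$ is the image of a pair in the kernel pair of $t_{C'}$. All $y_k$ lie over the same element of $Z \times p^*C$. By \eqref{eq:apart}, we have $y_k \neq y_{k+1}$ for some $k$, and the corresponding pair then belongs to $R(C')$. So $N(C)$ is contained in the image of $N(C')$. Since $t_{C'}$ is the coproduct of the $t_{C_j}$, we have $N(C') = \bigsqcup_j N(C_j)$.

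\emph{Step 2: a continuous subfunctor.} Let $S(C) \subseteq Z \times p^*C$ be the union of the images of $N(D)$, over all morphisms $D \to C$. This is a subfunctor. It is continuous, by Step 1 applied to the pullbacks of a cover of $C$ along the morphisms $D \to C$. Minimality gives
\begin{equation*}
S(A) = S(1) \times Z \subseteq Z \times Z.
\end{equation*}

\emph{Step 3: $S(A)$ is disjoint from the diagonal.} Take $g : D \to A$, with graph $\gamma : D \to A \times D$. Suppose that $(y,y') \in R(D)$ lies over $(a,d)$ with $(p^*g)(d) = a$. Then $(a,d) = (p^*\gamma)(d)$. Because $\theta_\gamma$ is an epimorphism, there are $m,m' \in \mu D$ with $y = (\mu\gamma)(m)$ and $y' = (\mu\gamma)(m')$. Now $t_D(y) = (a,m)$ and $t_D(y') = (a,m')$. So $m = m'$, which contradicts $y \neq y'$.

Steps 2 and 3 show that $S(1) = 0$, and therefore $N(1) = 0$.
\end{proof}

\begin{definition}
A \textbf{De Morgan family} for $\Ecal$ is a family $\{p_i : \Pcal_i \to \Ecal\}_{i \in I}$, with each $\Pcal_i$ De Morgan, such that the composites $(\Pcal_i)_{\neg\neg} \to \Ecal$ are jointly surjective. We call $\Ecal$ \textbf{tame} if it has a De Morgan family in which each $p_i$ is a closed inclusion followed by an \'etale geometric morphism.
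\end{definition}

\begin{example} \label{ex:tame}
For any topological space $X$, the inclusions $\overline{\{x\}} \subseteq X$ show that $\Sh(X)$ is tame. For a Boolean topos, the identity morphism shows that it is tame. The toposes that are weakly Jacobson over $\Sets$ \cite[Definition 5.2]{hemelaer} are those for which one can take every $\Pcal_i$ to be $\Sets$.
\end{example}

\begin{proposition} \label{prop:sufficient}
If $\Ecal$ has a De Morgan family consisting of minimal geometric morphisms, then $\Ecal$ is EILC.
\end{proposition}
\begin{proof}
Let $f : \Fcal \to \Ecal$ be essential and fix $X \to f^*B$. The functor
\begin{equation*}
T : \Ecal/B \to \Ecal/B, \qquad T(A) = f_!(X \times_{f^*B} f^*A)
\end{equation*}
is a composite of left adjoints. Transposing the second projection gives a natural map $T(A) \to A$, and the resulting map $\theta : T(A) \to T(B) \times_B A$ is \eqref{eq:frobenius}.

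For each member $p_i$ of the family, the restriction $\Pcal_i/p_i^*B \to \Ecal/B$ is minimal and has De Morgan domain. By Lemma \ref{lmm:key} with $\mu = p_i^*T$, the map $p_i^*(\theta)$ is almost invertible. So $\theta$ becomes invertible in each $(\Pcal_i)_{\neg\neg}$, and hence it is invertible.
\end{proof}

\begin{theorem} \label{thm:tame}
A tame Grothendieck topos is EILC if and only if it is rigid.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:necessary}. If the topos is tame and rigid, then the members of its De Morgan family are minimal by Proposition \ref{prop:stability}, so Proposition \ref{prop:sufficient} applies.
\end{proof}

\section{Topological spaces and locales}

For localic toposes, minimality can be tested on opens.

\begin{lemma} \label{lmm:localic}
Let $p : Y \to L$ be a map of locales. Then $\Sh(Y) \to \Sh(L)$ is minimal if and only if every join-preserving $\sigma : \Ocal(L) \to \Ocal(Y)$ with $\sigma \leq p^*$ satisfies $\sigma(w) = \sigma(1) \wedge p^*w$ for all $w$.
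\end{lemma}
\begin{proof}
Suppose that $p$ is minimal. Given $\sigma$, let $S(A)$ be the union of the images of $\sigma(w) \subseteq p^*w \to p^*A$, over all sections $w \to A$. Sections lift locally along covers and $\sigma$ preserves joins, so $S$ is a continuous subfunctor. It agrees with $\sigma$ on opens, and its triviality gives the formula.

Conversely, assume the condition. Take $Z \to p^*B$, a continuous $S \subseteq p_Z^*$, and $A \to B$. We must show that $S(B) \times_{p^*B} p^*A \subseteq S(A)$. By continuity, $S(B) \subseteq Z$ is the union of the $S(w)$, for $w \to B$ a section. So it is covered by sections $z : v \to S(w)$ with $v \in \Ocal(Y)$.

Fix such $w$ and $z$, and put $\sigma(w') = z^{-1}S(w \wedge w')$. This map preserves joins, is bounded by $p^*$, and has $\sigma(1) = v$. So for all $w' \leq w$ we get $v \times_{p^*B} p^*w' \subseteq S(w')$. The object $w \times_B A$ is covered by sections defined on such opens $w'$. By functoriality of $S$, we conclude that $v \times_{p^*B} p^*A \subseteq S(A)$.
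\end{proof}

\begin{theorem} \label{thm:spaces}
For an arbitrary topological space $X$, the following are equivalent:
\begin{enumerate}
\item $\Sh(X)$ is EILC;
\item $X$ satisfies \eqref{eq:star};
\item if closed sets $C_x \subseteq \overline{\{x\}}$ are given for all $x \in X$, and $\{x : C_x \cap W \neq \varnothing\}$ is open for every open $W$, then each $C_x$ is either empty or equal to $\overline{\{x\}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lmm:localic}, condition (2) says that $\Sh(X)$ is rigid. So (1) and (2) are equivalent by Example \ref{ex:tame} and Theorem \ref{thm:tame}.

A family as in (3) defines a map $\sigma(W) = \{x : C_x \cap W \neq \varnothing\}$ that preserves unions and has $\sigma(W) \subseteq W$. Every such $\sigma$ arises from a unique family: $C_x$ is the complement of the largest open $W$ with $x \notin \sigma(W)$. The identity $\sigma(W) = \sigma(X) \cap W$ holds for all $W$ exactly when every nonempty $C_x$ equals $\overline{\{x\}}$.
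\end{proof}

\begin{corollary} \label{cor:jacobson}
If $\Sh(X)$ is EILC, then every locally closed point of $X$ is closed. If every nonempty locally closed subset of $X$ contains a locally closed point, then $\Sh(X)$ is EILC if and only if $X$ is Jacobson.
\end{corollary}
\begin{proof}
Suppose that $\{x\} = V \cap \overline{\{x\}}$ with $V$ open, and let $y \in \overline{\{x\}}$. Put $V' = X - \overline{\{x\}}$. Define $\sigma(W) = W \cap (V \cup V')$ if $y \in W$, and $\sigma(W) = W \cap V'$ otherwise. This map preserves unions, and $x \in \sigma(W)$ if and only if $y \in W$. By \eqref{eq:star} we have $x \in \sigma(V)$, so $y \in V$ and $y = x$. The second statement follows from the first and \cite[Theorem 3.3]{hemelaer}.
\end{proof}

The hypothesis of the second statement holds for the underlying space of any scheme, because nonempty affine schemes have closed points.

\begin{example} \label{ex:infinite-subsets}
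Let $X$ be the space of infinite subsets of $\NN$, with subbasic opens $U_n = \{V : n \in V\}$. Whether $\Sh(X)$ is EILC was left open in \cite[Example 5.6]{hemelaer}. It is not. Indeed, $r(V) = V - \{1\}$ defines a continuous map $r : X \to X$ with $r^{-1}(W) \subseteq W$ for all open $W$, while $r^{-1}(X) = X$ and $r^{-1}(U_1) = \varnothing$.
\end{example}

A locale is \textbf{subfit} if every nonempty locally closed sublocale contains a nonempty closed sublocale. Jacobson spaces, regular locales and Boolean locales are subfit. The next result is a topos-theoretic counterpart of the known fact that complete lattice homomorphisms from a subfit frame to a frame preserve implication \cite[Chapter V]{picado-pultr}. For the Boolean algebra in the proof, compare \cite{picado-pultr-tozzi}.

\begin{proposition} \label{prop:subfit}
If $L$ is a subfit locale, then $\Sh(L)$ is EILC.
\end{proposition}
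\begin{proof}
Let $Q$ be the poset of nonempty closed sublocales, with the down-sets as open sets. Let $\Ocal(Y)$ be the complete Boolean algebra of regular open subsets of $Q$. For $w \in \Ocal(L)$, put $p^*w = \{Z \in Q : Z \subseteq w\}$. This down-set is regular: if $Z \not\subseteq w$, then $Z - w$ is an element of $Q$ with no element of $p^*w$ below it.

Clearly $p^*$ preserves finite meets. If $Z \subseteq \bigvee_j w_j$, then some $Z \cap w_j$ is nonempty and so contains an element of $Q$. Hence $p^*$ preserves joins. It is injective, again by subfitness. So $p : \Sh(Y) \to \Sh(L)$ is a De Morgan family with one member.

Let $\sigma \leq p^*$ preserve joins. For $Z \in p^*w$, with open complement $z$, we have $w \vee z = 1$ and so $\sigma(1) \leq \sigma(w) \vee p^*z$. The regular open set generated by $Z$ is disjoint from $p^*z$, and these regular open sets have join $p^*w$. Therefore $\sigma(1) \wedge p^*w \leq \sigma(w)$. By Lemma \ref{lmm:localic}, $p$ is minimal, and we apply Proposition \ref{prop:sufficient}.
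\end{proof}

Our remaining examples are mapping cylinders. For a map of locales $\phi : K \to U$, let $M_\phi$ be the locale whose opens are the pairs $(a,c) \in \Ocal(U) \times \Ocal(K)$ with $c \leq \phi^*a$. It contains $U$ as the open $u = (1,0)$, with closed complement $K$. These pairs are the subterminal objects of the gluing along $\phi^* : \Sh(U) \to \Sh(K)$. They generate it, since sections of $\phi^*A$ come locally from sections of $A$. So $\Sh(M_\phi) \simeq \mathrm{Gl}(\phi^*)$.

\begin{lemma} \label{lmm:cylinder}
Suppose that $K$ and $U$ are subfit and that $\Sh(M_\phi)$ is not rigid. Then there are a nonempty closed $Z \subseteq U$ and a join-preserving $\tau : \Ocal(K) \to \Ocal(Z)$ with $\tau(1) = Z$ and $\tau(\phi^*a) \subseteq a \cap Z$ for all $a \in \Ocal(U)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lmm:localic}, there are a join-preserving $\sigma \leq \mathrm{id}$ and an open $w$ such that $E = (\sigma(1) \wedge w) - \sigma(w)$ is nonempty. If $w \vee z = 1$, then $\sigma(1) \leq \sigma(w) \vee z$. So $E$ contains no nonempty closed sublocale of $M_\phi$. Since $K$ is closed and subfit, $E$ is disjoint from $K$.

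Choose a nonempty $Z \subseteq E$ that is closed in $U$, with complement $z \in \Ocal(U)$. Then $u \leq w \vee (z,0)$, so $\sigma(u)$ is disjoint from $Z$. Hence $\tau(c) = \sigma(1,c) \cap Z$ preserves all joins, and $\tau(1) = Z$. The last property follows from $(1,\phi^*a) = u \vee (a,\phi^*a)$.
\end{proof}

\begin{example}
Let $U$ be the set of finite sequences of natural numbers, and write $[s]$ for the set of extensions of $s$, including $s$. Give $U$ the coarsest topology in which all $[s]$ are closed. This is the space $S_0$ of de Brecht \cite{de-brecht}.
\begin{enumerate}
\item The closure of $s$ is $[s]$, and each neighbourhood of $s$ contains $[sn]$ for all large $n$. So $U$ is subfit, and $\Sh(U)$ is EILC. But $U$ has no minimal nonempty closed subset, so $\Sh(U)$ has no closed points.
\item Let $K$ be the same set, with the Hausdorff topology generated by the sets $[s]$ and their complements, and let $\phi : K \to U$ be the identity. Then $M_\phi$ is a space with underlying set $U \sqcup K$.

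Suppose that $Z$ and $\tau$ are as in Lemma \ref{lmm:cylinder}. Shrinking $Z$, we may assume that $Z = [t]$. The open set $\tau([t0])$ is disjoint from $[tn]$ for all $n \geq 1$, so it is empty. Also $\tau(K - [t0])$ is disjoint from $[t0]$. This contradicts $\tau(1) = Z$. So $\Sh(M_\phi)$ is rigid, and hence EILC.

However, no open neighbourhood $W$ of a point of $K$ is subfit. Indeed, $W$ contains both copies of some $[s]$. The copy in $U$ is locally closed, and each of its points has the corresponding point of $K$ in its closure. So \eqref{eq:star} is even weaker than being locally subfit.
\end{enumerate}
\end{example}

We now show that Theorem \ref{thm:spaces} fails for locales, so that tameness is needed in Theorem \ref{thm:tame}.

\begin{theorem} \label{thm:counterexample}
There is a locale $M$ such that $\Sh(M)$ is rigid but not EILC.
\end{theorem}
\begin{proof}
Let $Y = [-1,1]^\NN$. For finite $J \subseteq \NN$, let $Y_J$ be the set of $x \in Y$ with $x_n = 0$ for all $n \in J$. Let $U \subseteq Y$ be the union of the smallest dense sublocales of the $Y_J$. Thus two opens of $Y$ agree on $U$ when their traces on each $Y_J$ have the same closure, and $U \cap Y_J$ is dense in $Y_J$.

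Choose an embedding $\kappa : \{\pm 1\}^\NN \to (0,1)$ and consider the closed set
\begin{equation*}
K_Y = \{ (x,\kappa(e)) ~:~ e_n x_n \geq 0 \text{ for all } n \} \subseteq Y \times [0,1].
\end{equation*}
All its fibers over $Y$ are nonempty. Pulling back to $U$ gives a closed inclusion $k : K \to D = U \times [0,1]$. Let $\pi : D \to U$ be the projection, and put $\phi = \pi k$ and $M = M_\phi$. The locales $U$ and $K$ are regular, hence subfit.

\emph{$\Sh(M)$ is rigid.} Otherwise, take $Z$ and $\tau$ as in Lemma \ref{lmm:cylinder}. Then $Z = U - v$ for an open $v \subseteq Y$ whose trace on some $Y_J$ is not dense. Choose a basic open $W \subseteq Y$ such that $W \cap Y_J$ is nonempty and disjoint from $v$. Choose $n \notin J$ such that $W$ does not restrict the coordinate $x_n$. Then
\begin{equation*}
Z_0 = U \cap W \cap Y_{J \cup \{n\}}
\end{equation*}
is a nonempty sublocale of $Z$. Since $U \cap Y_J$ is dense in $Y_J$, the closure in $Y$ of $Z \cap \{x_n < 0\}$ contains $W \cap Y_J \cap \{x_n < 0\}$, and therefore contains $Z_0$.

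Let $c_\pm \in \Ocal(K)$ be the open on which $e_n = \pm 1$. For every $\delta > 0$ we have $c_+ \leq \phi^*\{x_n > -\delta\}$. So $\tau(c_+)$ is disjoint from $Z \cap \{x_n < 0\}$. Being open in $Z$, it is then disjoint from $Z_0$. By symmetry, so is $\tau(c_-)$. This contradicts $\tau(c_+) \vee \tau(c_-) = \tau(1) = Z$.

\emph{$\Sh(M)$ is not EILC.} For an object $(A,A',\xi)$ of $\mathrm{Gl}(\phi^*)$, define a sheaf on $D$ by
\begin{equation*}
f^*(A,A',\xi) = \pi^*A \times_{k_*\phi^*A} k_*A'.
\end{equation*}
It restricts to $A'$ on $K$ and to $\pi^*A$ on $D - K$. So $f^*$ preserves finite limits and all colimits, and defines $f : \Sh(D) \to \Sh(M)$. The morphism $\pi$ is connected and locally connected, as a base change of $\Sh([0,1]) \to \Sets$. By the universal property of the pullback above, $f^*$ has the left adjoint
\begin{equation*}
f_!X = (\pi_!X,\ k^*X,\ k^*X \to k^*\pi^*\pi_!X).
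\end{equation*}
We have $f_!1 = 1$ and $f^*u = D - K$. If $f$ were locally connected, we would get $f_!f^*u \cong u$, and so $\pi_!(D - K) \cong 1$.

Locally connected morphisms satisfy the Beck--Chevalley condition \cite[C3.3.15]{johnstone-elephant}. So $\pi_!(D-K)$ is the restriction to $U$ of a sheaf on $Y$ whose stalk at $x$ is the set of components of $[0,1] - (K_Y)_x$. The end points $0$ and $1$ give two global sections of this sheaf that differ in every stalk. Hence $1 \sqcup 1$ embeds in $\pi_!(D-K)$. As $U$ is nonempty, $f$ is not locally connected.
\end{proof}

\section{\'Etale toposes and topological groups}
\label{sec:etale}

Let $X_\et$ be the petit \'etale topos of a scheme $X$. We use the following facts from \cite[Expos\'e VIII]{sga4}. The subterminal objects of $X_\et$ are the open subsets of $X$, and closed immersions induce closed inclusions. The \'etale topos of a field is the topos $\Cont(G)$ of continuous actions of its absolute Galois group $G$. If $y \in \overline{\{x\}}$, then there is a specialization map $A_{\bar y} \to A_{\bar x}$ between geometric stalks, natural in the sheaf $A$.

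\begin{theorem} \label{thm:etale}
For a scheme $X$, the topos $X_\et$ is EILC if and only if $X$ is Jacobson.
\end{theorem}
\begin{proof}
Suppose that $X_\et$ is EILC. It is enough to show that each locally closed point $x$ is closed. Write $\{x\} = V \cap \overline{\{x\}}$ with $V$ open. By Theorem \ref{thm:necessary} and Proposition \ref{prop:stability}, the composite
\begin{equation*}
p : \spec(k(x))_\et \to V_\et \to X_\et
\end{equation*}
is minimal. For $y \in \overline{\{x\}}$, let $S(A) \subseteq A_{\bar x} = p^*A$ be the smallest Galois-stable subset containing the image of $A_{\bar y}$. This is a continuous subfunctor with $S(1) = 1$. So $S(V) = p^*V = 1$, which forces $y \in V$ and hence $y = x$.

Conversely, let $X$ be Jacobson. Hemelaer proved that $\Cont(G)$ is EILC for $G$ compact, and that a Grothendieck topos with a jointly surjective family of EILC closed subtoposes is EILC \cite[Proposition 4.3 and Lemma 3.2]{hemelaer}. So we only need the standard fact that the closed points of $X$ give a jointly surjective family. Suppose that $A' \subseteq A$ have the same stalks over all closed points, and take $a \in A(V)$ with $V \to X$ \'etale. The preimage of $A'$ under $a$ is an open $V' \subseteq V$ containing all points that lie over closed points of $X$. The scheme $V$ is Jacobson, and its closed points map to closed points of $X$ \cite[10.4.7]{ega4}. So $V' = V$, and $A' = A$.
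\end{proof}

For a topological group $G$, put $\widehat{G} = \varprojlim G/V$, with $V$ running over the open subgroups. An element $\gamma = (g_V V)_V$ acts on each continuous $G$-set $A$ by $\gamma a = g_V a$, for any $V$ fixing $a$. This action is natural in $A$. It is injective, because on any finite subset $\gamma$ agrees with an element of $G$.

\begin{theorem} \label{thm:groups}
Let $G$ be a topological group with a sequence of open subgroups such that every open subgroup contains one of them. Then $\Cont(G)$ is EILC if and only if every $\gamma \in \widehat{G}$ acts surjectively on every continuous $G$-set.
\end{theorem}
\begin{proof}
Since $\Cont(G)$ is Boolean, it is EILC if and only if it is rigid.

Suppose that $a \in A - \gamma A$, and take $Z = Ga$. Then
\begin{equation*}
S(C) = \{ (ga,\, g(\gamma c)) ~:~ g \in G,\ c \in C \} \subseteq Z \times C
\end{equation*}
is a continuous subfunctor with $S(1) = Z$ and $(a,a) \notin S(A)$, provided that no element of the stabilizer $H$ of $a$ sends a point of $\gamma A$ to $a$. This is the case, because $h^{-1}a = a \notin \gamma A$ for $h \in H$. So $\Cont(G)$ is not rigid.

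Now suppose that all $\gamma$ act surjectively. Take $Z \to B$ and a continuous subfunctor $S(A) \subseteq Z \times_B A$. Fix $z \in S(B)$, with image $b \in B$, and put $S_z(A) = \{a \in A_b : (z,a) \in S(A)\}$. We must show that $S_z(A) = A_b$.

Choose a cofinal sequence $V_0 \supseteq V_1 \supseteq \cdots$ of open subgroups, with $V_0$ the stabilizer of $b$. View $G/V_n$ as an object over $B$ via $gV_n \mapsto gb$. Since $B$ is covered by its orbits, continuity shows that $S_z(G/V_0)$ is nonempty. It also shows that each $S_z(G/V_{n+1}) \to S_z(G/V_n)$ is surjective. So there are compatible elements $\gamma_n \in S_z(G/V_n)$, and they define $\gamma \in \widehat{G}$ with $\gamma b = b$.

Any $a \in A_b$ can be written as $\gamma a'$. Then $a' \in A_b$, because $\gamma$ is injective on $B$. Take $n$ such that $V_n$ fixes $a'$. The map $G/V_n \to A$ given by $gV_n \mapsto ga'$ lies over $B$ and sends $\gamma_n$ to $a$. So $a \in S_z(A)$.
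\end{proof}

\begin{corollary}
For a closed subgroup $G \subseteq \Sym(\NN)$, the topos $\Cont(G)$ is EILC if and only if $G$ has a compatible complete left-invariant metric.
\end{corollary}
\begin{proof}
Using the pointwise stabilizers of finite sets, we identify $\widehat{G}$ with the closure of $G$ in $\NN^\NN$. This is the completion of $G$ for the left uniformity, so such a metric exists if and only if $\widehat{G} = G$, see \cite{gao}. If $\widehat{G} = G$, then the condition of Theorem \ref{thm:groups} holds. Conversely, an element of $\widehat{G}$ that is surjective on $\NN$ is a permutation, and it lies in $G$ because $G$ is closed in $\Sym(\NN)$.
\end{proof}

For example, $\Cont(\ZZ^\NN)$ is EILC, although $\ZZ^\NN$ is not locally compact. The Schanuel topos $\Cont(\Sym(\NN))$ is Boolean but not EILC, since $n \mapsto n+1$ is a pointwise limit of permutations.

\section{CILC toposes and precohesive geometric morphisms}

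Following \cite{hemelaer}, a topos is \textbf{CILC} if every geometric morphism into it with cartesian closed inverse image functor is locally connected. Such a morphism is essential \cite[Theorem 2]{barr-pare}, and its Frobenius maps with $B = 1$ are invertible \cite[A1.5.8]{johnstone-elephant}. The use of decidable objects in the next proof goes back to Menni \cite[Proposition 2.1]{menni}; see also \cite[Theorem 5.10]{hemelaer}.

\begin{proposition} \label{prop:CILC}
If every object of $\Ecal$ is a quotient of a decidable object, then $\Ecal$ is CILC. In particular, $\Sh(L)$ is CILC for every locale $L$.
\end{proposition}
\begin{proof}
Let $f^*$ be cartesian closed, and take $A \to B$ and $X \to f^*B$. The isomorphism $f_!(X \times f^*A) \to f_!(X) \times A$ lies over $B \times B$. If $B$ is decidable, then it is the coproduct of a map over the diagonal and a map over the complement of the diagonal. The first of these is \eqref{eq:frobenius}, which is therefore invertible.

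In general, choose an epimorphism $B' \to B$ with $B'$ decidable. If $X \to f^*B$ factors through $f^*B'$, then \eqref{eq:frobenius} is also the Frobenius map for $A \times_B B' \to B'$, so it is invertible. An arbitrary $X$ is the coequalizer of $X' \times_X X' \rightrightarrows X'$, where $X' = X \times_{f^*B} f^*B'$. Both of these objects factor through $f^*B'$, and both sides of \eqref{eq:frobenius} preserve coequalizers in $X$.

For the last statement, note that coproducts of subterminal objects are decidable.
\end{proof}

So the topos of Example \ref{ex:infinite-subsets} is CILC, which settles the other half of the question in \cite[Example 5.6]{hemelaer}. Precohesive morphisms have cartesian closed inverse image, so they too are locally connected over any $\Sh(L)$.

To see that this fails over other toposes, we follow Garner and Streicher \cite{garner-streicher} in taking presheaves on a reflection that preserves finite products. The new ingredient is a reflection whose units are split epimorphisms, which makes the geometric morphism hyperconnected.

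Let $\LL$ be the real line with two origins. Let $\Ccal$ be the category of the spaces $\LL^m \times \RR^n$, for $m,n \geq 0$, with all continuous maps. Let $R : \Dcal \to \Ccal$ be the inclusion of the full subcategory on the spaces $\RR^n$.

\begin{theorem} \label{thm:precohesive}
Restriction along $R$ is the direct image functor of a precohesive geometric morphism $f : \PSh(\Ccal) \to \PSh(\Dcal)$ that is not locally connected.
\end{theorem}
\begin{proof}
For $C = \LL^m \times \RR^n$, put $LC = \RR^{m+n}$ and let $\eta_C : C \to RLC$ be the map that identifies the two origins in each factor $\LL$. Choosing one origin gives a continuous section $s_C$ of $\eta_C$, and $s_C\eta_C$ is the identity on a dense subset of $C$. So every continuous map $g$ from $C$ to a Hausdorff space satisfies $g = g s_C \eta_C$, and it factors uniquely through $\eta_C$. Hence $L$ is left adjoint to $R$, with unit $\eta$. By construction, $L$ preserves finite products.

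Put $f^*A = A \circ L$ and $f_*X = X \circ R$. Then $f^* \dashv f_*$, and Kan extension gives both functors an adjoint on either side. Since $LR \cong 1$, the functor $f^*$ is fully faithful. So $f$ is essential and local. The counit $f^*f_*X \to X$ has components $X(\eta_C)$, which are injective because $\eta_C$ has a section. So $f$ is hyperconnected \cite[A4.6.6]{johnstone-elephant}. Writing $\yo$ for the Yoneda embedding, we have $f_!\yo C = \yo LC$. Thus $f_!$ preserves finite products of representables. It then preserves all finite products, since products distribute over colimits. We conclude that $f$ is precohesive.

Now take $B = \yo\RR$ and $A = 1$, with $A \to B$ the origin. Take $X = \yo\LL$, mapping to $f^*B = \yo\RR$ by $\eta_\LL$. The presheaf $X \times_{f^*B} f^*A$ sends $C$ to the set of continuous maps from $C$ to the discrete subspace of $\LL$ formed by the two origins. Each $C$ is nonempty and connected, so this presheaf is $1 \sqcup 1$. On the other hand, $f_!X \to B$ is an isomorphism. The Frobenius map \eqref{eq:frobenius} is therefore $1 \sqcup 1 \to 1$, and it is not invertible.
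\end{proof}

The same computation shows that $(f/B)_!$ does not preserve the product of $X$ and $f^*A$. So precohesive geometric morphisms are not stable under slicing either.

\end{document}
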